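\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\La}{\Lambda_{\omega}}
\newcommand{\End}{L^{2}_{t}L^{\infty}_{r}L^{2}_{\omega}}
\newcommand{\bra}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Kirchhoff's formula and the cubic Dirac equation]
{Kirchhoff's formula and global existence for the cubic Dirac
equation with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
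  We give a short proof of the theorem of Cacciafesta and D'Ancona on
  global solutions of the cubic Dirac equation with a small potential,
  for small $H^{1}$ data with angular regularity. Both the endpoint
  estimate and the smoothing estimate for the linear flow are read off
  from Kirchhoff's formula, without resolvent estimates or bounds for
  special functions. The proof needs no assumption on the gradient of
  the potential.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:NLD}
  iu_{t}=\D u+V(x)u+P_{3}(u,\overline u),\qquad u(0,x)=f(x),
\end{equation}
for a spinor field $u:\R\times\R^{3}\to\C^{4}$. Here $V(x)$ is a
hermitian $4\times4$ matrix, $P_{3}$ is an arbitrary homogeneous cubic
polynomial with values in $\C^{4}$, and $\D=-i\alpha\cdot\nabla$ is the
massless Dirac operator. Of the matrices
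$\alpha=(\alpha_{1},\alpha_{2},\alpha_{3})$ we use only that
\begin{equation}\label{eq:cliff}
  \alpha_{j}^{*}=\alpha_{j},\qquad
  \alpha_{j}\alpha_{k}+\alpha_{k}\alpha_{j}=2\delta_{jk}I .
\end{equation}
In particular $\D^{2}=-\Delta$, $\|\D f\|_{L^{2}}=\|\nabla f\|_{L^{2}}$,
and $\alpha\cdot\theta$ is unitary when $|\theta|=1$.

The critical regularity for \eqref{eq:NLD} is $H^{1}$. A direct
iteration at this level would require the free flow to map $H^{1}$ into
$L^{2}_{t}L^{\infty}_{x}$, which it does not. For the wave equation,
Klainerman and Machedon \cite{KM} showed that this estimate fails in
general and holds for radial data. Machihara, Nakamura, Nakanishi and
Ozawa \cite{MNNO} recovered it under a small amount of angular
regularity, and solved \eqref{eq:NLD} with $V=0$ for small data of this
kind. For the Soler and Thirring type nonlinearities, which have a null
structure, angular regularity was later shown to be unnecessary when
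$V=0$; see \cite{BC}, and \cite{BH} for the massive case.

Small potentials were treated by Cacciafesta and D'Ancona \cite{CD}
(see also \cite{C} for special symmetry classes). To describe their
result, write $x=r\omega$ with $\omega\in\Sp$, and
\begin{equation*}
  \La^{s}=(1-\Delta_{\Sp})^{s/2},\qquad
  \|f\|_{L^{\infty}_{r}L^{2}_{\omega}}
  =\esssup_{r>0}\|f(r\,\cdot)\|_{L^{2}(\Sp)} .
\end{equation*}
They obtain global solutions when $\|\La^{s}f\|_{H^{1}}$ is small,
$s>1$, assuming that
\begin{equation}\label{eq:CDass}
  \|\La^{s}V(r\,\cdot)\|_{L^{2}(\Sp)}\le\frac{\delta}{v(r)},\qquad
  \|\La^{s}\nabla V(r\,\cdot)\|_{L^{2}(\Sp)}\le\frac{C}{v(r)}
\end{equation}
with $\delta$ small. Two weights $v$ appear in \cite{CD}, and both
satisfy $v(r)\ge r^{\frac12}\bra{r}^{\frac12+\epsilon}$ for some
$\epsilon>0$. The proof has two halves. One is a mixed
endpoint--smoothing estimate, derived from Hankel transforms, bounds for
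orthogonal polynomials and weighted interpolation. The other is a
smoothing estimate, derived by Kato's theory from the resolvent estimate
of \cite{DF}. They are joined by means of $A_{2}$ weights and the
Christ--Kiselev lemma. D'Ancona and Okamoto \cite{DO} extended the
result to a class of large potentials, through further resolvent
estimates. For non-endpoint estimates with the Coulomb potential, which
is outside our scope, see \cite{CDXZ}.

Our aim is to show that for small potentials both halves follow in a few
lines from Kirchhoff's formula. We measure the potential by
\begin{equation*}
  N_{s}(V)=\sum_{j\in\mathbb{Z}}2^{j}
  \esssup_{2^{j-1}\le r<2^{j}}\|\La^{s}V(r\,\cdot)\|_{L^{2}(\Sp)}
  \qquad(s>1),
\end{equation*}
and we define $N_{0}(V)$ in the same way, with
$\|V(r\,\cdot)\|_{L^{\infty}(\Sp)}$ inside the supremum. By Sobolev
embedding on the sphere, $N_{0}(V)\lesssim N_{s}(V)$. Since
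$|V(x)|\le N_{0}(V)/|x|$, Hardy's inequality
$\||x|^{-1}f\|_{L^{2}}\le2\|\nabla f\|_{L^{2}}$ and the Kato--Rellich
theorem show that $\D+V$ is selfadjoint on $H^{1}$ when $N_{0}(V)<1/2$.
The linear result is the following.

\begin{theorem}\label{the:lin}
  Let $s=0$ or $s>1$. There is $\delta>0$ such that, if $V$ is hermitian
  with $N_{s}(V)\le\delta$ and $\La^{s}f\in H^{1}$, then
  $u=e^{-it(\D+V)}f$ satisfies $\La^{s}u\in C(\R;H^{1})$ and
  \begin{equation}\label{eq:lin}
    \|\La^{s}u\|_{\End}+\|\La^{s}u\|_{L^{\infty}_{t}H^{1}}
    \lesssim\|\La^{s}f\|_{H^{1}} .
  \end{equation}
\end{theorem}

It gives global existence for the cubic equation:

\begin{theorem}\label{the:NL}
  Let $s>1$, let $V$ be as in Theorem \ref{the:lin}, and let $P_{3}$ be
  any $\C^{4}$-valued homogeneous cubic polynomial. There is
  $\epsilon_{0}>0$ such that, if $\|\La^{s}f\|_{H^{1}}<\epsilon_{0}$,
  problem \eqref{eq:NLD} has a unique global solution
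  $u\in C(\R;H^{1})\cap L^{2}_{t}L^{\infty}_{x}$. Moreover
  $\La^{s}u\in L^{\infty}_{t}H^{1}$.
\end{theorem}

Radial data satisfy $\La^{s}f=f$, so for them smallness in $H^{1}$ is
enough.

\begin{remark}
  The first bound in \eqref{eq:CDass} implies $N_{s}(V)\lesssim\delta$,
  and $|V|\le\delta/v$ implies $N_{0}(V)\lesssim\delta$. Thus Theorems
  \ref{the:lin} and \ref{the:NL} contain Theorems 1.2 and 1.3 of
  \cite{CD}, as well as their variants in Sections 4 and 5 of that
  paper, and the hypothesis on $\nabla V$ is dropped. As in the proof
  given there, $V$ and $f$ are measured with the same $s$; for radial
  potentials see Remark \ref{rem:radial}. The estimates of \cite{CD} for
  the wave equation with potential and in higher dimensions are not
  needed, and we do not discuss them.
\end{remark}

The proof rests on three observations. First, the Dirac flow is a
combination of spherical means, and the $L^{2}_{\omega}$ norm of a
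spherical mean is dominated by the mean of a radial function. This gives
the endpoint estimate, and the support of the kernel gives the smoothing
estimate. Second, in Duhamel's formula the derivative in the kernel can
be moved onto the source as a \emph{time} derivative, and $\partial_{t}$
commutes with $V$. Third, the resulting bounds have constants independent
of the scale, so it is enough to treat a bounded potential supported in
a ball and then sum. Angular regularity is removed at the outset by a
conjugation, so a single Neumann series proves all of
Theorem \ref{the:lin}.

\begin{remark}
  Several of the ingredients are borrowed. The use of the maximal
  function comes from \cite{KM}, and is also central in \cite{C,CD}.
  Reduction to radial functions by positivity of the wave kernel is
  classical; see \cite{J}, and \cite{LS} for mixed radial--angular
  norms. Keel, Smith and Sogge \cite{KSS} derive local energy estimates
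  from Huygens' principle, and also recover space derivatives from time
  derivatives through the equation. Formula \eqref{eq:jef} below is the
  analogue of Jefimenko's formulas in electrodynamics. The idea of
  replacing $\La$ by an equivalent operator commuting with $\D$, the
  combination of smoothing and endpoint bounds, and the final
  contraction argument are those of \cite{CD}. Dyadic conditions like
  $N_{0}(V)\le\delta$ occur in \cite{DO}.
\end{remark}

No estimate from these papers is used. Besides the facts already
mentioned, we rely on Kirchhoff's formula, the $L^{2}(\R)$ boundedness of
the centered maximal operator $M$, basic properties of spherical
harmonics, and the standard inequalities
\begin{equation}\label{eq:alg}
  \|gh\|_{H^{s}(\Sp)}\lesssim\|g\|_{H^{s}(\Sp)}\|h\|_{H^{s}(\Sp)},
  \qquad
  \|g\|_{L^{\infty}(\Sp)}\lesssim\|g\|_{H^{s}(\Sp)}\qquad(s>1),
\end{equation}
where $\|g\|_{H^{s}(\Sp)}=\|\La^{s}g\|_{L^{2}(\Sp)}$.

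\section{Endpoint estimates for the free Dirac flow}\label{sec:free}

In this section and the next, time runs over $[0,\infty)$. Negative times
are covered by changing the signs of $\alpha$ and $V$, which preserves
\eqref{eq:cliff}. We write
\begin{equation*}
  U(t)=e^{-it\D},\qquad
  \I F(t)=\int_{0}^{t}U(\tau)F(t-\tau)\,d\tau,\qquad
  [f](r)=\|f(r\,\cdot)\|_{L^{2}(\Sp)},
\end{equation*}
so that $\|r[f](r)\|_{L^{2}(0,\infty)}=\|f\|_{L^{2}(\R^{3})}$. Functions
on a half line are extended by zero, and $\chi_{R}$ is the characteristic
function of $\{|x|<R\}$. We need the two spherical means
\begin{equation*}
  A_{t}f(x)=\frac1{4\pi}\int_{\Sp}f(x+t\theta)\,d\theta,\qquad
  B_{t}f(x)=\frac1{4\pi}\int_{\Sp}(\alpha\cdot\theta)f(x+t\theta)\,d\theta .
\end{equation*}
Both are contractions on $L^{2}$, strongly continuous in $t$, and both are
bounded pointwise by $A_{t}|f|$.

\begin{lemma}\label{lem:kirch}
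  For all $f\in L^{2}$ and $t\ge0$,
  \begin{equation}\label{eq:kirch}
    U(t)f=\partial_{t}\bigl(t(A_{t}-B_{t})f\bigr)-B_{t}f ,
  \end{equation}
  the derivative being taken in $L^{2}$.
\end{lemma}

\begin{proof}
  Let $f\in C_{c}^{\infty}$. Then $U(t)f$ solves the wave equation with
  data $(f,-\alpha\cdot\nabla f)$, and Kirchhoff's formula reads
  \begin{equation*}
    U(t)f=\partial_{t}(tA_{t}f)-tA_{t}(\alpha\cdot\nabla f).
  \end{equation*}
  By the divergence theorem,
  $t^{2}B_{t}f(x)=\frac1{4\pi}\int_{|y|<t}\alpha\cdot\nabla f(x+y)\,dy$.
  Differentiating this in $t$ and dividing by $t$ we find
  $\partial_{t}(tB_{t}f)+B_{t}f=tA_{t}(\alpha\cdot\nabla f)$, which gives
  \eqref{eq:kirch}. Once integrated in $t$, the identity extends to
  $L^{2}$ by density.
\end{proof}

\begin{lemma}\label{lem:mean}
  For every measurable $g\ge0$ on $\R^{3}$ and all $t,r>0$,
  \begin{equation}\label{eq:mean1}
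    [A_{t}g](r)\le\frac1{2tr}\int_{|t-r|}^{t+r}[g](\rho)\,\rho\,d\rho .
  \end{equation}
  If $[g]\le\phi$ with $\phi$ nonincreasing, then also
  \begin{equation}\label{eq:mean2}
    [A_{t}g](r)\le\frac2{t^{2}}\int_{0}^{t}\phi(\rho)\,\rho\,d\rho .
  \end{equation}
\end{lemma}

\begin{proof}
  Give $SO(3)$ the Haar measure of total mass $4\pi$. Then $[g](|y|)$ is
  the $L^{2}(SO(3))$ norm of $Q\mapsto g(Qy)$. Since
  $A_{t}g(Qx)=\frac1{4\pi}\int g(Q(x+t\theta))\,d\theta$, Minkowski's
  inequality gives, for $|x|=r$,
  \begin{equation*}
    [A_{t}g](r)\le\frac1{4\pi}\int_{\Sp}[g](|x+t\theta|)\,d\theta ,
  \end{equation*}
  and the substitution $\rho=|x+t\theta|$ yields \eqref{eq:mean1}. The
  right side of \eqref{eq:mean1} is the average of $[g]$ over
  $(|t-r|,t+r)$ for the measure $\rho\,d\rho$. The average of the
  nonincreasing function $\phi$ can only grow when both endpoints are
  moved to the left, to $0$ and $t$. This proves \eqref{eq:mean2}.
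\end{proof}

By \eqref{eq:mean1} we have $t[A_{t}|f|](r)\le M(\rho[f])(t)$ for all
$r$, and therefore
\begin{equation}\label{eq:sine}
  \bigl\|\,tA_{t}|f|\,\bigr\|_{\End}\lesssim\|f\|_{L^{2}} .
\end{equation}

\begin{theorem}\label{the:hom}
  For all $f\in H^{1}$,
  \begin{equation}\label{eq:hom}
    \|U(t)f\|_{\End}\lesssim\|\nabla f\|_{L^{2}} .
  \end{equation}
\end{theorem}

\begin{proof}
  By density we may take $f\in C_{c}^{\infty}$. Carrying out the
  derivative in \eqref{eq:kirch} we get
  \begin{equation*}
    |U(t)f|\le2tA_{t}|\nabla f|+3A_{t}|f| .
  \end{equation*}
  The first term is covered by \eqref{eq:sine}. For the second, note that
  $[f](r)\le\phi(r):=\int_{r}^{\infty}[\nabla f]\,d\rho$. By
  \eqref{eq:mean2}, $[A_{t}|f|](r)\le4M\phi(t)$, and by the one
  dimensional Hardy inequality
  $\|\phi\|_{L^{2}}\le2\|\rho\phi'\|_{L^{2}}=2\|\nabla f\|_{L^{2}}$.
\end{proof}

The corresponding estimate with a source involves no space derivatives.

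\begin{theorem}\label{the:inhom}
  Let $F\in C^{1}([0,\infty);L^{2})$ with $F=\chi_{R}F$. Then, with a
  constant independent of $R$,
  \begin{equation}\label{eq:inhom}
    \|\I F\|_{\End}\lesssim
    \|F(0)\|_{L^{2}}+R^{\frac12}\|\partial_{t}F\|_{L^{2}_{t}L^{2}_{x}}
    +R\|F\|_{\End} .
  \end{equation}
\end{theorem}

\begin{proof}
  Insert \eqref{eq:kirch} in the definition of $\I F$ and integrate by
  parts in $\tau$:
  \begin{equation}\label{eq:jef}
  \begin{split}
    \I F(t)=t(A_{t}-B_{t})F(0)
    &+\int_{0}^{t}\tau(A_{\tau}-B_{\tau})(\partial_{t}F)(t-\tau)\,d\tau\\
    &-\int_{0}^{t}B_{\tau}F(t-\tau)\,d\tau .
  \end{split}
  \end{equation}
  Call the three terms $I$, $II$, $III$. The term $I$ is estimated by
  \eqref{eq:sine}.

  For $II$, put $h(t,\rho)=\rho\,[\partial_{t}F(t)](\rho)$, extended by
  zero to $\R^{2}$, and
  $H(\lambda)=\int_{0}^{R}h(\lambda-\rho,\rho)\,d\rho$. By
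  \eqref{eq:mean1} and the substitution $\lambda=t-\tau+\rho$,
  \begin{equation*}
    [II](r)\le\frac1r\iint_{|\rho-\tau|\le r}h(t-\tau,\rho)\,d\rho\,d\tau
    =\frac1r\int_{t-r}^{t+r}H(\lambda)\,d\lambda\le2MH(t).
  \end{equation*}
  By Cauchy--Schwarz,
  $\|H\|_{L^{2}}\le R^{\frac12}\|h\|_{L^{2}(\R^{2})}
  =R^{\frac12}\|\partial_{t}F\|_{L^{2}_{t}L^{2}_{x}}$.

  For $III$, put $m(t)=\|F(t)\|_{L^{\infty}_{r}L^{2}_{\omega}}$, so that
  $[F(t)]\le m(t)\mathbf{1}_{(0,R)}$. By \eqref{eq:mean2},
  \begin{equation*}
    [III](r)\le\int_{0}^{t}\min\{1,R^{2}/\tau^{2}\}\,m(t-\tau)\,d\tau .
  \end{equation*}
  The kernel has integral $2R$ over $(0,\infty)$, and Young's inequality
  finishes the proof.
\end{proof}

To include angular regularity we use the total angular momentum (see
\cite[Section 4.6]{T}). Operators on $L^{2}(\Sp;\C^{4})$ act on functions
on $\R^{3}$ through the variable $\omega$.

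\begin{lemma}\label{lem:gamma}
  Let $s>1$. There is an isomorphism
  $\Gamma:H^{s}(\Sp;\C^{4})\to L^{2}(\Sp;\C^{4})$ such that
  $\Gamma^{-1}$ commutes with $\D$ on $H^{1}$ and
  \begin{equation}\label{eq:equiv}
    \|\Gamma f\|_{H^{1}}\simeq\|\La^{s}f\|_{H^{1}}\simeq
    \|\La^{s}f\|_{L^{2}}+\|\La^{s}\nabla f\|_{L^{2}} .
  \end{equation}
\end{lemma}

\begin{proof}
  For $j<k$ let $\Omega_{jk}=x_{j}\partial_{k}-x_{k}\partial_{j}$ and
  $J_{jk}=\Omega_{jk}+\frac12\alpha_{j}\alpha_{k}$. These operators are
  skew-symmetric on the sphere and preserve the finite dimensional space
  $\mathcal{H}_{\ell}$ of $\C^{4}$-valued spherical harmonics of degree
  $\ell$. On each $\mathcal{H}_{\ell}$ define
  \begin{equation*}
    \Gamma=\Bigl(4s^{2}-\sum_{j<k}J_{jk}^{2}\Bigr)^{s/2}.
  \end{equation*}
  For $g\in\mathcal{H}_{\ell}$ we have
  $\sum\|\Omega_{jk}g\|^{2}=\ell(\ell+1)\|g\|^{2}$ and
  $\sum\|(J_{jk}-\Omega_{jk})g\|^{2}=\frac34\|g\|^{2}$. By the triangle
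  inequality, the eigenvalues of $\Gamma^{1/s}$ on $\mathcal{H}_{\ell}$
  differ by at most $1$ from
  $\lambda_{\ell}=(4s^{2}+\ell(\ell+1))^{1/2}\ge2s$. Hence
  \begin{equation}\label{eq:eig}
    \tfrac12\lambda_{\ell}^{s}\le\Gamma\le2\lambda_{\ell}^{s}
    \qquad\text{on }\mathcal{H}_{\ell},
  \end{equation}
  and $\Gamma$ is an isomorphism from $H^{s}(\Sp)$ to $L^{2}(\Sp)$.

  The Fourier transform sends $c(r)g(\omega)$, $g\in\mathcal{H}_{\ell}$,
  to $\tilde c(r)g(\omega)$, where $\tilde c$ depends only on $c$ and
  $\ell$ \cite[Chapter IV]{SW}. So it commutes with $\Gamma$ and $\La$.
  It turns $\D$ into multiplication by $r\,\alpha\cdot\omega$. By
  \eqref{eq:cliff},
  \begin{equation*}
    [\Omega_{jk},\alpha\cdot\omega]
    =\omega_{j}\alpha_{k}-\omega_{k}\alpha_{j}
    =-[\tfrac12\alpha_{j}\alpha_{k},\alpha\cdot\omega].
  \end{equation*}
  Thus $\alpha\cdot\omega$ commutes with each $J_{jk}$, and so with
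  $\Gamma^{-1}$.

  Finally,
  $\sum_{j}\|\omega_{j}g\|_{H^{s}(\Sp)}\simeq\|g\|_{H^{s}(\Sp)}$ by
  \eqref{eq:alg} and the identity $g=\sum_{j}\omega_{j}(\omega_{j}g)$.
  By Plancherel's theorem, the square of each quantity in
  \eqref{eq:equiv} is therefore comparable to
  $\int_{0}^{\infty}\|\widehat f(r\,\cdot)\|_{H^{s}(\Sp)}^{2}
  (1+r^{2})r^{2}\,dr$.
\end{proof}

\section{The Dirac flow with a small potential}\label{sec:pot}

We first prove the smoothing estimate, in the norm
\begin{equation*}
  \|u\|_{Y}=\|u\|_{L^{\infty}_{t}L^{2}_{x}}
  +\sup_{R>0}R^{-\frac12}\|\chi_{R}u\|_{L^{2}_{t}L^{2}_{x}} .
\end{equation*}

\begin{proposition}\label{pro:smoo}
  If $f\in L^{2}$ and $F=\chi_{R}F\in L^{2}_{t}L^{2}_{x}$, then, with
  constants independent of $R$,
  \begin{equation}\label{eq:smoo}
    \|U(t)f\|_{Y}\lesssim\|f\|_{L^{2}},\qquad
    \|\I F\|_{Y}\lesssim R^{\frac12}\|F\|_{L^{2}_{t}L^{2}_{x}} .
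  \end{equation}
\end{proposition}

\begin{proof}
  By \eqref{eq:kirch}, the convolution kernel of $U(\pm\tau)$ is
  supported on the sphere of radius $\tau$ (Huygens' principle). Hence
  $\chi_{R}U(\pm\tau)f$ depends only on the values of $f$ in the shell
  $||x|-\tau|\le R$. Since $U$ is unitary,
  \begin{equation}\label{eq:huy}
    \int_{0}^{\infty}\|\chi_{R}U(\pm\tau)f\|_{L^{2}}^{2}\,d\tau
    \le\int_{0}^{\infty}\!\!\int_{||x|-\tau|\le R}|f|^{2}\,dx\,d\tau
    \le2R\|f\|_{L^{2}}^{2} .
  \end{equation}
  This proves the first estimate. It also gives, for $g\in L^{2}$,
  \begin{equation*}
    |(\I F(t),g)|\le\int_{0}^{t}|(F(t-\tau),\chi_{R}U(-\tau)g)|\,d\tau
    \le(2R)^{\frac12}\|F\|_{L^{2}_{t}L^{2}_{x}}\|g\|_{L^{2}},
  \end{equation*}
  which is the $L^{\infty}_{t}L^{2}_{x}$ part of the second.

  For the remaining part take $G=\chi_{R'}G\in L^{2}_{t}L^{2}_{x}$. By
  Huygens' principle $\chi_{R'}U(\tau)\chi_{R}=0$ for $\tau>R+R'$, so that
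  \begin{equation*}
    \int_{0}^{\infty}(\I F(t),G(t))\,dt=
    \int_{0}^{\infty}\!\!\int_{0}^{R+R'}
    \bigl(\chi_{R'}U(\tau)F(t'),G(t'+\tau)\bigr)\,d\tau\,dt' .
  \end{equation*}
  By Cauchy--Schwarz in $(\tau,t')$ and \eqref{eq:huy}, this is at most
  $(2R')^{\frac12}(R+R')^{\frac12}\|F\|\,\|G\|$ in modulus, the norms
  being those of $L^{2}_{t}L^{2}_{x}$. If instead we move $U(\tau)$ onto
  $G$ and apply \eqref{eq:huy} to $\chi_{R}U(-\tau)G(t)$, we get
  $(2R)^{\frac12}(R+R')^{\frac12}\|F\|\,\|G\|$. The smaller of the two
  constants does not exceed $2(RR')^{\frac12}$. By duality
  $\|\chi_{R'}\I F\|\le2(RR')^{\frac12}\|F\|$, as required.
\end{proof}

Let $X$ be the Banach space of all
$u\in C([0,\infty);H^{1})\cap C^{1}([0,\infty);L^{2})$ for which
\begin{equation*}
  \|u\|_{X}=\|u\|_{Y}+\|\partial_{t}u\|_{Y}
  +\|\nabla u\|_{L^{\infty}_{t}L^{2}_{x}}+\|u\|_{\End}
\end{equation*}
is finite. Since $\partial_{t}U(t)f=-iU(t)\D f$, estimates
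\eqref{eq:hom} and \eqref{eq:smoo} give
\begin{equation}\label{eq:freeX}
  \|U(t)f\|_{X}\lesssim\|f\|_{H^{1}} .
\end{equation}

\begin{proposition}\label{pro:ball}
  Let $W$ be a linear operator on $L^{2}(\R^{3};\C^{4})$ such that, for
  some $b,R>0$ and all $g$,
  \begin{equation}\label{eq:W}
    [Wg]\le b\,\mathbf{1}_{(0,R)}\,[g]\qquad\text{a.e.}
  \end{equation}
  Then $u\mapsto\I(Wu)$ is bounded on $X$, with norm at most $C_{0}bR$
  for an absolute constant $C_{0}$.
\end{proposition}

\begin{proof}
  We may assume $bR=1$. Put $F=Wu$. As $W$ is bounded on $L^{2}$, we have
  $F\in C^{1}([0,\infty);L^{2})$ and $\partial_{t}F=W\partial_{t}u$. By
  \eqref{eq:W} and Hardy's inequality,
  $\|F(t)\|_{L^{2}}\le\||x|^{-1}u(t)\|_{L^{2}}\le2\|\nabla u(t)\|_{L^{2}}$.
  Together with \eqref{eq:W} and the definition of $X$, this gives
  \begin{equation}\label{eq:F}
    \|F\|_{L^{\infty}_{t}L^{2}_{x}}
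    +R^{\frac12}\|F\|_{L^{2}_{t}L^{2}_{x}}
    +R^{\frac12}\|\partial_{t}F\|_{L^{2}_{t}L^{2}_{x}}
    +R\|F\|_{\End}\lesssim\|u\|_{X} .
  \end{equation}
  The function $z=\I F$ lies in $C^{1}([0,\infty);L^{2})$ and satisfies
  \begin{equation*}
    \partial_{t}z=U(t)F(0)+\I(\partial_{t}F),\qquad
    i\D z=F-\partial_{t}z .
  \end{equation*}
  By Proposition \ref{pro:smoo} and the first identity, the left side of
  \eqref{eq:F} controls $\|z\|_{Y}$ and $\|\partial_{t}z\|_{Y}$. By the
  second identity, $z$ is continuous in $H^{1}$ and the same quantity
  controls $\|\nabla z\|_{L^{\infty}_{t}L^{2}_{x}}$. By Theorem
  \ref{the:inhom} it also controls $\|z\|_{\End}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:lin}]
  Take $\Gamma$ from Lemma \ref{lem:gamma} if $s>1$, and $\Gamma=I$ if
  $s=0$. Let $V_{j}$ be equal to $V$ on $\{2^{j-1}\le|x|<2^{j}\}$ and to
  zero elsewhere, and set $W_{j}=\Gamma V_{j}\Gamma^{-1}$. By
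  \eqref{eq:alg} (or trivially, if $s=0$), $W_{j}$ satisfies
  \eqref{eq:W} with $R=2^{j}$ and constants $b_{j}$ such that
  $\sum2^{j}b_{j}\lesssim N_{s}(V)$. By Proposition \ref{pro:ball}, the
  series
  \begin{equation*}
    Tw=-i\sum_{j\in\mathbb{Z}}\I(W_{j}w)
  \end{equation*}
  converges in $X$, and $\|T\|_{X\to X}\le\frac12$ if $\delta$ is small.
  Hence the equation $w=U(t)\Gamma f+Tw$ has a solution $w\in X$, and by
  \eqref{eq:freeX}
  \begin{equation*}
    \|w\|_{X}\lesssim\|\Gamma f\|_{H^{1}} .
  \end{equation*}
  Convergence in $X$ allows us to apply $i\partial_{t}-\D$ term by term,
  so $iw_{t}=\D w+\sum W_{j}w$ in $L^{2}$, with $w(0)=\Gamma f$. Since
  $\Gamma^{-1}$ is bounded on $L^{2}$ and $H^{1}$ and commutes with $\D$,
  the function $u=\Gamma^{-1}w\in CH^{1}\cap C^{1}L^{2}$ solves
  $iu_{t}=(\D+V)u$, $u(0)=f$. By selfadjointness $u=e^{-it(\D+V)}f$.
  Finally $[\La^{s}u]\simeq[w]$ and
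  $\|\La^{s}u\|_{H^{1}}\simeq\|w\|_{H^{1}}$ by Lemma \ref{lem:gamma},
  which gives \eqref{eq:lin} and the continuity in time.
\end{proof}

\begin{remark}\label{rem:radial}
  If $V=V(|x|)$, as in the statement of \cite[Theorem 5.1]{CD}, then
  $V_{j}$ preserves each $\mathcal{H}_{\ell}$, and by \eqref{eq:eig} we
  can take $b_{j}=4\|V_{j}\|_{L^{\infty}}$. In this case a single
  condition $N_{0}(V)\le\delta$, with $\delta$ an absolute constant,
  gives Theorems \ref{the:lin} and \ref{the:NL} for all $s>1$ at once.
\end{remark}

\section{The cubic equation}\label{sec:NL}

\begin{proof}[Proof of Theorem \ref{the:NL}]
  Let $\E$ be the Hilbert space with norm
  $\|f\|_{\E}=\|\La^{s}f\|_{H^{1}}$, write
  $\|f\|_{*}=\|\La^{s}f\|_{L^{\infty}_{r}L^{2}_{\omega}}$, and let $Z$ be
  the Banach space of all $u\in C(\R;\E)$ with finite norm
  \begin{equation*}
    \|u\|_{Z}=\sup_{t}\|u(t)\|_{\E}
    +\Bigl(\int_{\R}\|u(t)\|_{*}^{2}\,dt\Bigr)^{\frac12}.
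  \end{equation*}
  By \eqref{eq:alg}, $Z\subset L^{2}_{t}L^{\infty}_{x}$. By Theorem
  \ref{the:lin}, $S(t)=e^{-it(\D+V)}$ is a strongly continuous group on
  $\E$ and $\|S(t)f\|_{Z}\lesssim\|f\|_{\E}$. Minkowski's inequality then
  gives
  \begin{equation}\label{eq:duh}
    \Bigl\|\int_{0}^{t}S(t-t')G(t')\,dt'\Bigr\|_{Z}
    \lesssim\|G\|_{L^{1}_{t}\E} .
  \end{equation}

  For scalar functions $u_{1},u_{2},u_{3}$, use the last norm in
  \eqref{eq:equiv} and the Leibniz rule, apply \eqref{eq:alg} on each
  sphere, and take the supremum in $r$ of two undifferentiated factors.
  The result is
  \begin{equation*}
    \|u_{1}u_{2}u_{3}\|_{\E}\lesssim
    \sum_{j=1}^{3}\|u_{j}\|_{\E}\prod_{k\ne j}\|u_{k}\|_{*} .
  \end{equation*}
  Complex conjugation preserves these norms. Writing
  $P(u)=P_{3}(u,\overline u)$ and integrating in time, we obtain
  \begin{equation}\label{eq:cubic}
    \|P(u)-P(\tilde u)\|_{L^{1}_{t}\E}\lesssim
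    (\|u\|_{Z}+\|\tilde u\|_{Z})^{2}\|u-\tilde u\|_{Z} .
  \end{equation}
  By \eqref{eq:duh}, \eqref{eq:cubic} and $P(0)=0$, the map
  \begin{equation*}
    u\mapsto S(t)f-i\int_{0}^{t}S(t-t')P(u(t'))\,dt'
  \end{equation*}
  is a contraction of the ball $\|u\|_{Z}\le C\epsilon_{0}$, for a
  suitable $C$ and $\epsilon_{0}$ small. Its fixed point is a global
  solution with all the stated properties.

  It remains to prove uniqueness in the larger class
  $CH^{1}\cap L^{2}_{t}L^{\infty}_{x}$. Let $u,\tilde u$ be two solutions
  in this class with the same data. Since $H^{1}\subset L^{6}$, the
  equation shows that both belong to $C^{1}L^{2}$. As $\D+V$ is
  symmetric,
  \begin{equation*}
    \Bigl|\frac{d}{dt}\|u-\tilde u\|_{L^{2}}^{2}\Bigr|\lesssim
    \bigl(\|u\|_{L^{\infty}}^{2}+\|\tilde u\|_{L^{\infty}}^{2}\bigr)
    \|u-\tilde u\|_{L^{2}}^{2},
  \end{equation*}
  and Gronwall's lemma gives $u=\tilde u$.
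\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} I.~Bejenaru and S.~Herr,
\emph{The cubic Dirac equation: small initial data in
$H^{1}(\mathbb{R}^{3})$}, Comm. Math. Phys. \textbf{335} (2015), 43--82.

\bibitem{BC} N.~Bournaveas and T.~Candy,
\emph{Global well-posedness for the massless cubic Dirac equation},
Int. Math. Res. Not. (2016), no.~22, 6735--6828.

\bibitem{C} F.~Cacciafesta,
\emph{Global small solutions to the critical radial Dirac equation with
potential}, Nonlinear Anal. \textbf{74} (2011); arXiv:1103.0186.

\bibitem{CD} F.~Cacciafesta and P.~D'Ancona,
\emph{Endpoint estimates and global existence for the nonlinear Dirac
equation with potential}, J. Differential Equations \textbf{254} (2013);
arXiv:1103.4014. (Theorem numbers refer to the arXiv version.)

\bibitem{CDXZ} F.~Cacciafesta, E.~Danesi, Y.~Xiong and J.~Zhang,
\emph{Strichartz estimates for the massless Dirac--Coulomb equation},
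arXiv:2612.26605.

\bibitem{DF} P.~D'Ancona and L.~Fanelli,
\emph{Decay estimates for the wave and Dirac equations with a magnetic
potential}, Comm. Pure Appl. Math. \textbf{60} (2007), 357--392.

\bibitem{DO} P.~D'Ancona and M.~Okamoto,
\emph{On the cubic Dirac equation with potential and the Lochak--Majorana
condition}, J. Math. Anal. Appl. \textbf{456} (2017); arXiv:1706.06479.

\bibitem{J} F.~John,
\emph{Blow-up of solutions of nonlinear wave equations in three space
dimensions}, Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem{KSS} M.~Keel, H.~F.~Smith and C.~D.~Sogge,
\emph{Almost global existence for some semilinear wave equations},
J. Anal. Math. \textbf{87} (2002), 265--279.

\bibitem{KM} S.~Klainerman and M.~Machedon,
\emph{Space-time estimates for null forms and the local existence
theorem}, Comm. Pure Appl. Math. \textbf{46} (1993), 1221--1268.

\bibitem{LS} H.~Lindblad and C.~D.~Sogge,
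\emph{Long-time existence for small amplitude semilinear wave equations},
Amer. J. Math. \textbf{118} (1996), 1047--1135.

\bibitem{MNNO} S.~Machihara, M.~Nakamura, K.~Nakanishi and T.~Ozawa,
\emph{Endpoint Strichartz estimates and global solutions for the
nonlinear Dirac equation}, J. Funct. Anal. \textbf{219} (2005), 1--20.

\bibitem{SW} E.~M.~Stein and G.~Weiss,
\emph{Introduction to Fourier analysis on Euclidean spaces},
Princeton University Press, 1971.

\bibitem{T} B.~Thaller, \emph{The Dirac equation}, Springer, 1992.

\end{thebibliography}
\end{document}
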